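\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{SVtheorem}{Theorem}

\DeclareMathOperator{\cf}{cf}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\CP}{\mathsf{CP}}

\title[Reflection and approachability]
{From reflection to approachability by chains of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharon and Viale proved that simultaneous stationary reflection at a
suitable regular $\lambda$ below a singular $\kappa$ makes almost all
ordinals of cofinality $\lambda$ in $\kappa^+$ weakly approachable.
We prove this in about a page, directly from the definition, without
covering matrices or subadditive colourings. The proof works under a
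weaker arithmetic hypothesis. As a consequence, Martin's Maximum implies
the approachability property at $\aleph_{\omega_1}$ if this cardinal is a
strong limit.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is a singular cardinal of cofinality $\theta$, and
$\lambda$ is regular with $\theta<\lambda<\kappa$. We write
$S^{\kappa^+}_\lambda=\{\delta<\kappa^+:\cf\delta=\lambda\}$.

Let $\vec a=\langle a_\xi:\xi<\kappa^+\rangle$ be a sequence in
$[\kappa^+]^{<\kappa}$. A limit ordinal $\delta<\kappa^+$ is
\emph{weakly approachable} with respect to $\vec a$ if there is a cofinal
$H\subseteq\delta$ of order type $\cf\delta$ such that
\[
 \forall\eta<\delta\ \ \exists\xi<\delta\quad H\cap\eta\subseteq a_\xi .
\]
A set $X\subseteq\kappa^+$ belongs to Shelah's ideal
$\I[\kappa^+,\kappa]$ if, for some $\vec a$, all but nonstationarily many
points of $X$ are weakly approachable. Requiring $H\cap\eta=a_\xi$ instead
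gives the approachability ideal $\I[\kappa^+]$. If $\kappa$ is a strong
limit the two ideals coincide, since we may replace $\vec a$ by a list of
all subsets of its terms.

The principle $R(\lambda,\theta)$ says that there is a stationary
$S\subseteq\lambda$ such that any family of at most $\theta$ stationary
subsets of $S$ has a common reflection point. This is an ordinal
$\gamma<\lambda$ of uncountable cofinality such that every member of the
family meets every club in $\gamma$.\footnote{Uncountable cofinality is not
explicitly required in \cite{SV}. It is automatic once two disjoint
stationary subsets of $S$ are added to the family.}
We call $\lambda$ \emph{$\theta$-inaccessible} if $\mu^\theta<\lambda$ for
all $\mu<\lambda$.

\begin{SVtheorem}[{Sharon--Viale \cite[Theorem 1]{SV}}]
Suppose that $R(\lambda,\theta)$ holds, and that $\lambda$ is
$\theta$-inaccessible or $\lambda<\theta^{+\omega}$. Then
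$S^{\kappa^+}_\lambda\in\I[\kappa^+,\kappa]$.
\end{SVtheorem}

The reflection hypothesis cannot be dropped, even under GCH, by work of
Jakob and Levine \cite{JL}; see also Jakob and Poveda \cite{JP}.

\subsection*{The known proof}
The proof in \cite{SV} has four stages. (We use the numbering of the arXiv
version.)
\begin{enumerate}
\item A uniform, closed, transitive covering matrix on $\kappa^+$ is built
by a recursion of length $\theta^+$ (Lemma 2.4).
\item For its trace $\E$ on a club of order type $\lambda$, reflection
gives a principle $S(\E)$, and transitivity turns this into the covering
property $\CP(\E)$ (2.6 and 2.9).
\item Covering is extended from sets of size $\theta$ to initial segments.
This takes a separate argument about matrices for each arithmetic case,
followed by pressing down (2.10--2.14, credited to Veli\v{c}kovi\'c).
\item The resulting set is thinned until the associated colouring is
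bounded on it. Shelah's characterization of $\I[\kappa^+,\kappa]$ by
colourings then gives the conclusion (2.15 and 2.1).
\end{enumerate}
The later treatments I know keep this framework. Lambie-Hanson \cite{LH}
studies the principles of stage (2). Lambie-Hanson and Rinot
\cite[Theorem 3.35]{LR} prove a counterpart of stages (2) and (3) for
closed subadditive colourings; subadditivity is the colouring form of
transitivity.

\subsection*{What is new}
Transitivity serves to shorten a chain of relations to a single step. Our
observation is that this is unnecessary. Only chains of length three ever
occur, and the set of points joined to a given ordinal by such a chain is
already small enough to be a term of $\vec a$. This eliminates stages (1)
and (4) and the intermediate principles. Stage (3) is replaced by one
diagonal argument, which handles both arithmetic cases.

The diagonal argument uses the following invariant. For a set $X$, let
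$m(X)$ be the least size of a family $\F\subseteq[X]^{\le\theta}$ such that
\begin{equation}\label{meet}
\begin{gathered}
\text{for every sequence $\langle\alpha_j:j<\theta\rangle$ in $X$,}\\
\text{some $x\in\F$ contains $\alpha_j$ for unboundedly many $j<\theta$.}
\end{gathered}
\end{equation}
It depends only on $|X|$. For a cardinal $\mu\ge\theta$, $m(\mu)$ is the
\emph{meeting number} $m(\theta,\mu)$ of Matet \cite{M}.

\begin{theorem}\label{main}
Suppose that $R(\lambda,\theta)$ holds and that $m(\mu)<\lambda$ for all
$\mu<\lambda$. Then $S^{\kappa^+}_\lambda\in\I[\kappa^+,\kappa]$.
\end{theorem}

The hypothesis on $m$ holds if $\lambda$ is $\theta$-inaccessible or
$\lambda<\theta^{+\theta}$ (Lemma~\ref{count}). So Theorem~\ref{main}
contains the Sharon--Viale theorem in full. It also covers further cases,
such as $\theta=\omega_1$ and $\lambda=\aleph_{\omega+1}$.

Two ideas are retained from \cite{SV}: the choice of $H$ in Step 1 below
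(Proposition 2.9 there), and bounding fewer than $\lambda$ witnesses by one
ordinal (Fact 2.12). Lemma~\ref{count} is known; see
\cite[Corollary 2.5]{M}. Meeting numbers were used with covering matrices,
for a different purpose, by Lambie-Hanson and Stejskalov\'a \cite{LS}.
Section~\ref{sec:proof} is self-contained and relies on none of these
papers.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{count}
If $\lambda$ is $\theta$-inaccessible or $\lambda<\theta^{+\theta}$, then
$m(\mu)<\lambda$ for all $\mu<\lambda$.
\end{lemma}

\begin{proof}
The ranges of all $\theta$-sequences witness $m(\mu)\le\mu^\theta$, which
settles the first case. For the second, note that $m(\mu)\le1$ when
$\mu\le\theta$. A cardinal $\mu\in(\theta,\theta^{+\theta})$ has
$\cf\mu\ne\theta$, so every $\theta$-sequence in $\mu$ has $\theta$ many
terms below a single $\xi<\mu$. Hence
$m(\mu)\le\sum_{\xi<\mu}m(\xi)\le\mu$, by induction on $\mu$.
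\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an increasing sequence $\langle\kappa_i:i<\theta\rangle$ of cardinals
above $\theta$, cofinal in $\kappa$. Write each $\beta<\kappa^+$ as an
increasing union
\[
 \beta=\bigcup_{i<\theta}B_i(\beta),\qquad |B_i(\beta)|\le\kappa_i,
\]
so that, if $\beta$ is a limit, some $B_i(\beta)$ contains a club in
$\beta$. This is possible because $\cf\beta<\kappa$: for $\beta>0$ take
$B_i(\beta)=f[\kappa_i]$, where $f:\kappa\to\beta$ is a surjection that,
for limit $\beta$, first lists a club of order type $\cf\beta$.

Write $\alpha<_i\beta$ for $\alpha\in B_i(\beta)$. This relation need not
be transitive. Let $B^n_i(\beta)$ be the set of $\alpha<\beta$ joined to
$\beta$ by a chain $\alpha<_i\dots<_i\beta$ of at most $n$ steps. Then
$|B^n_i(\beta)|\le\kappa_i$. Define $\vec a$ by
\[
 a_{\theta\cdot\varepsilon+j}=B^3_j(\varepsilon)
 \qquad(\varepsilon<\kappa^+,\ j<\theta).
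\]
Club many $\delta<\kappa^+$ satisfy $\theta\cdot\delta=\delta$. So it
suffices to fix $\delta\in S^{\kappa^+}_\lambda$ and find a cofinal
$H\subseteq\delta$ of order type $\lambda$, each of whose proper initial
segments is contained in some $B^3_j(\varepsilon)$ with
$\varepsilon<\delta$.

\medskip\noindent
\textbf{Step 1.} \emph{There is a cofinal $H\subseteq\delta$ of order type
$\lambda$ such that for every $x\in[H]^{\le\theta}$ there is
$\gamma_x<\delta$ with $x\subseteq B^2_j(\gamma_x)$ for all large
$j<\theta$.}

\smallskip
Let $C\subseteq\delta$ be a club of order type $\lambda$. Its increasing
enumeration is continuous, so it carries a witness to $R(\lambda,\theta)$
to a stationary $S\subseteq\delta$, any $\theta$ stationary subsets of
which have a common reflection point below $\delta$. For $\alpha\in C$, the
set $S\setminus(\alpha+1)$ is the union of the sets
\[
 S^i_\alpha=\{\beta\in S:\alpha<_i\beta\}\qquad(i<\theta).
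\]
Since $\theta<\cf\delta$, one of them is stationary in $\delta$, and the
same $i$ works for all $\alpha$ in some cofinal $H\subseteq C$.

Given $x\in[H]^{\le\theta}$, let $\gamma_x<\delta$ be a common reflection
point of the sets $S^i_\alpha$, $\alpha\in x$. For all large $j\ge i$ the
set $B_j(\gamma_x)$ contains a club in $\gamma_x$, so it meets each of
them. Thus for each $\alpha\in x$ there is $\beta$ with
$\alpha<_j\beta<_j\gamma_x$.

\medskip\noindent
\textbf{Step 2.} \emph{For every $\eta<\delta$ there are
$\varepsilon<\delta$ and $j<\theta$ with
$H\cap\eta\subseteq B^3_j(\varepsilon)$.}

\smallskip
Since $|H\cap\eta|<\lambda$, there is a family $\F$ of size less than
$\lambda$ satisfying \eqref{meet} for $X=H\cap\eta$. Choose
$\varepsilon<\delta$ above $\gamma_x$ for all $x\in\F$. If no $j$ works for
this $\varepsilon$, pick
\[
 \alpha_j\in(H\cap\eta)\setminus B^3_j(\varepsilon)\qquad(j<\theta).
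\]
Let $x\in\F$. For all large $j$ we have $x\subseteq B^2_j(\gamma_x)$ and
$\gamma_x<_j\varepsilon$. Hence $x\subseteq B^3_j(\varepsilon)$, and so
$\alpha_j\notin x$, for all large $j$. This contradicts \eqref{meet}.
\end{proof}

\section{Two complements}

The proof of the Sharon--Viale theorem is now complete. We add an
application of the extra generality, and show that the same proof gives the
variant of the theorem stated in \cite{SV}.

\subsection*{Martin's Maximum}
We use the theorem of Foreman, Magidor and Shelah \cite{FMS} that Martin's
Maximum implies $R(\lambda,\omega_1)$ for every regular
$\lambda\ge\omega_2$, with the set of ordinals of countable cofinality as
witness.

\begin{corollary}
Assume Martin's Maximum, and let $\kappa=\aleph_{\omega_1}$. Then
$\kappa^+\in\I[\kappa^+,\kappa]$. If $\kappa$ is a strong limit, then
$\kappa^+\in\I[\kappa^+]$; that is, the approachability property holds at
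$\aleph_{\omega_1}$.
\end{corollary}

\begin{proof}
Here $\theta=\omega_1$ and $\theta^{+\theta}=\kappa$. So
Theorem~\ref{main} applies to every regular
$\lambda\in[\omega_2,\kappa)$. The sequence $\vec a$ and the club in its
proof do not depend on $\lambda$. They also work for limit $\delta$ with
$\cf\delta\le\theta$. Indeed, if $H$ is cofinal in $\delta$ of order type
$\cf\delta$ and $\eta<\delta$, then $|H\cap\eta|<\theta$, so
$H\cap\eta\subseteq B_j(\eta)\subseteq B^3_j(\eta)$ for some $j$.
\end{proof}

\subsection*{The variant with a covering hypothesis}
For their application to PFA, Sharon and Viale replace $R(\lambda,\theta)$
by a hypothesis about matrices \cite[Theorem 2.15]{SV}. We recall the terms
needed to state it.

A \emph{transitive $\theta$-covering matrix} on $\lambda$ is a family
$\E=\langle E_i(\xi):i<\theta,\ \xi<\lambda\rangle$ such that each $\xi$ is
the increasing union of the sets $E_i(\xi)$, and $\zeta\in E_i(\xi)$
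implies $E_i(\zeta)\subseteq E_i(\xi)$. It is \emph{closed} if
$\sup X\in E_i(\xi)$ whenever $X\in[E_i(\xi)]^{\le\theta}$ and
$\sup X<\xi$. It is \emph{uniform} if, whenever $\cf\xi>\omega$, some
$E_i(\xi)$ contains a club in $\xi$.\footnote{The provisos $\sup X<\xi$ and
$\cf\xi>\omega$ are not written in \cite{SV}, but the argument there
presupposes them. The first is needed because $E_i(\xi)\subseteq\xi$. The
second is used in passing to the trace of a matrix on a club, and makes no
difference if $\theta>\omega$.}

The principle $\CP(\E)$ says that there is an unbounded
$A\subseteq\lambda$ such that each member of $[A]^\theta$ is contained in
an entry of $\E$. The principle $S(\E)$ says that there is a stationary
$T\subseteq\lambda$ such that, given any $\theta$ stationary subsets of
$T$, some entry of $\E$ meets them all.

\begin{proposition}
In Theorem~\ref{main}, $R(\lambda,\theta)$ may be replaced by the
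assumption that every uniform, closed, transitive $\theta$-covering matrix
$\E$ on $\lambda$ satisfies $\CP(\E)$ or $S(\E)$.
\end{proposition}

\begin{proof}
To invoke this assumption we must supply such a matrix, and we do so as in
\cite{SV}. Let $D_i(\beta)$ be the least set $Y$ with
$B_i(\beta)\subseteq Y\subseteq\beta$ such that
\begin{itemize}
\item $B_i(\alpha)\subseteq Y$ for all $\alpha\in Y$, and
\item $\sup X\in Y$ for all $X\in[Y]^{\le\theta}$ with $\sup X<\beta$.
\end{itemize}
This closure is reached in $\theta^+\le\kappa_i$ rounds. The subsets of a
set $Y$ of ordinals have at most $|Y|+1$ distinct suprema, so
$|D_i(\beta)|\le\kappa_i$. By minimality, $D_i(\beta)$ increases with $i$.
If $\alpha\in D_i(\beta)$, then $D_i(\beta)\cap\alpha$ satisfies the
requirements for $\alpha$, so $D_i(\alpha)\subseteq D_i(\beta)$.

Run the proof of Theorem~\ref{main} with $D_i$ in place of $B_i$. Only
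Step 1 used reflection. Given $\delta\in S^{\kappa^+}_\lambda$, let
$e:\lambda\to\delta$ be increasing, continuous and cofinal, with $e(0)=0$,
and put
\[
 E_i(\xi)=\{\zeta<\xi:e(\zeta)\in D_i(e(\xi))\}.
\]
This is a transitive $\theta$-covering matrix. It is closed because $e$ is
continuous. It is uniform because $e[\xi]$ is a club in $e(\xi)$ for limit
$\xi$, and two clubs intersect in a club when $\cf\xi>\omega$.

If $A$ witnesses $\CP(\E)$, then $H=e[A]$ satisfies the statement of
Step 1. If $T$ witnesses $S(\E)$, carry out Step 1 with $C=e[\lambda]$ and
$S=e[T]$. There reflection served only to find $\gamma_x<\delta$ and $j$
such that $D_j(\gamma_x)$ meets every $S^i_\alpha$ with $\alpha\in x$, and
$S(\E)$ provides exactly this.
\end{proof}

\end{document}
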